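# Graph Searching, DAG-Width and Polynomial-Time Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the DAG-width of a directed graph, that is, the number of cops needed to catch a visible robber monotonically. Our main result is a polynomial-time algorithm which, on a graph of DAG-width $k$, finds a monotone winning strategy for $O(k^2\log^4 k)$ cops. Earlier algorithms either lose a factor that grows with the graph or have $k$ in the exponent of their running time, and even a fixed-parameter approximation was not known. The technical core is a polynomial-size certificate for small DAG-width from which a strategy can be read off. We also show that computing DAG-width exactly is W[1]-hard, so the move to approximation cannot be avoided.

## 1 Introduction

A width measure is useful in algorithms for two reasons: hard problems become easy on graphs of small width, and small width can be recognized efficiently. For undirected graphs the second point is well understood. Tree-width is fixed-parameter tractable [5], and on a graph of tree-width $k$ a decomposition of width $O(k\sqrt{\log k})$ can be found in polynomial time [9]. For path-width, the guarantee $O(k^2\sqrt{\log k})$ follows from [10]. Directed tree-width has a fixed-parameter approximation [6].

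DAG-width [4] carries the cops and robber game for tree-width over to directed graphs. It was introduced for solving parity games. Puchala and Rabinovich [13] extended this application to games with bounded imperfect information, by showing that $r$ robbers can be caught monotonically by $r$ times as many cops as one robber.

Much less is known about computing DAG-width. Whether a graph with $n$ vertices has DAG-width at most $k$ can be decided in time $n^{O(k)}$ by solving the game [4]. Kintali, Kothari and Kumar [11] approximate it in polynomial time within a factor $O(\log^{3/2}n)$, which does not yield bounded width on any class of graphs of bounded DAG-width and unbounded size. Amiri, Kreutzer and Rabinovich [2] proved that the problem is PSPACE-complete and that optimal decompositions can have superpolynomial size. They asked for fixed-parameter approximation algorithms. To our knowledge, no algorithm running in time $f(k)\cdot n^{O(1)}$ was known to distinguish DAG-width at most $k$ from DAG-width greater than $g(k)$, for any functions $f$ and $g$.

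We show that this can be done in *polynomial* time, with $g(k)=O(k^2\log^4k)$, see Theorem 5. The algorithm also produces the monotone strategy. The strategy is given by a procedure that computes each move in polynomial time. We do not claim that the DAG-decomposition obtained by writing out all its positions has polynomial size.

The algorithm first computes a *reduction sequence*. This is a list of at most $n+1$ vertex sets such that a strongly connected set which meets one of them and avoids the next has few disjoint paths to the former. Each set is obtained from its predecessor by rounding a linear program, see Section 3. The tools are spreading metrics [8], region growing [12,15] and level sets in the manner of [3].

The main difficulty is to turn the sequence into a monotone strategy, because a cop cannot be lifted as long as the robber can reach him. As in [1], we distinguish cops that split the robber's component from cops that cut him off from earlier cops. Both kinds may pile up. For the first kind, we show that the components in which this can happen are linearly ordered and can be swept, see Section 4.1. For the second kind, we adapt an idea from [13]: the cops follow two histories, one extending the other, omit some placements in the longer one and make up for them later, see Section 4.2.

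Finally, in Section 5 we prove that deciding whether the DAG-width is at most $k$ is W[1]-hard. Under the Exponential Time Hypothesis, the linear exponent in the known $n^{O(k)}$ algorithm is optimal.

## 2 Preliminaries

Throughout, $G=(V,E)$ is a finite directed graph with $n\ge1$ vertices. For $U\subseteq V$, the *boundary* $\partial U$ is the set of vertices outside $U$ with an in-neighbor in $U$. A set $U\subseteq\Omega$ is *closed in* $\Omega$ if $\partial U\cap\Omega=\emptyset$. The set $\mathrm{Reach}_U(Y)$ consists of the vertices reachable from $Y\cap U$ by a path inside $U$. Paths may consist of a single vertex.

A nonempty set is *strongly connected* if it induces a strongly connected subgraph; this includes singletons. The SCCs of $U$ are its maximal strongly connected subsets. For $x\in\mathbb R^V$ we write $x(U)=\sum_{v\in U}x_v$.

Let $\lambda(F,M)$ be the maximal number of vertex-disjoint paths from $F$ to $M$. By Menger's theorem, it is the least size of a set meeting all such paths. For fixed $M$, the function $\lambda(\cdot,M)$ is the rank function of a matroid on $V$, a gammoid. For these facts and for the ellipsoid method see [14].

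### 2.1 Graph searching games

In the game with $k$ cops, the robber first chooses a vertex $v$ and the play starts in $(\emptyset,v)$. In a position $(U,v)$, the cops announce a set $U'$ with $|U'|\le k$. The robber then moves along a path in $G-(U\cap U')$ to some $v'\notin U'$, and the next position is $(U',v')$. The cops' move is *monotone* if no vertex of $U\setminus U'$ is reachable from $v$ in $G-(U\cap U')$. The cops win if all their moves are monotone and the robber eventually has no move. The *DAG-width* $\mathrm{dw}(G)$ is the least $k$ for which they have a winning strategy [4]. Strategies may use memory.

We say that the *territory* is $\Omega$ if the robber is in $\Omega$ and the cops occupy exactly $\partial\Omega$. The robber need not be able to reach all of $\Omega$. Our strategies start with territory $V$ and use two operations, both of which are monotone.

- To *delete* a set $L$, the cops additionally occupy $L\cap\Omega$ and then lift all cops outside $\partial(\Omega\setminus L)$. The new territory is $\Omega\setminus L$, and $|\partial\Omega|+|L\cap\Omega|$ cops are used.
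- If $\Omega$ is a union of sets closed in $\Omega$, the cops can *restrict* the territory to one of these sets that contains the robber. This only requires lifting cops.

### 2.2 Reduction sequences

A *reduction sequence of width* $K\ge1$ is a sequence of sets $V=M_0,M_1,\dots,M_s=\emptyset$ with $s\le n$ such that every strongly connected set $F$ satisfies
$$F\cap M_t\ne\emptyset\ \text{ and }\ F\cap M_{t+1}=\emptyset\quad\Longrightarrow\quad\lambda(F,M_t)\le K .$$
The sets $M_t$ need not be nested. The condition can be tested in polynomial time, as it suffices to check the SCCs of $V\setminus M_{t+1}$.

## 3 Approximating DAG-width in polynomial time

In this section, let $k\ge2$. We show how to compute a reduction sequence of width $O(k\log^2k)$ if $\mathrm{dw}(G)\le k$. Together with our main technical result, Theorem 11, this gives the approximation algorithm. The first lemma shows that the next set of the sequence always exists, with a factor $\alpha$ to spare.

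**Lemma 1.** *Let $\mathrm{dw}(G)\le k$, let $M\subseteq V$ be nonempty and let $\alpha\ge1$. There is a set $R$ with $|M\cap R|>\alpha|\partial R|$ such that $\lambda(F,M)\le(\alpha+1)k$ for all strongly connected $F\subseteq R$.*

*Proof.* Call a strongly connected set $F$ *heavy* if $\lambda(F,M)>(\alpha+1)k$. Suppose that every set $R$ without a heavy subset satisfies $|M\cap R|\le\alpha|\partial R|$. Taking $R=V$ shows that a heavy set exists. We show that the robber can always remain in a cop-free heavy set, contradicting $\mathrm{dw}(G)\le k$.

Let him be in a heavy set $F$ disjoint from $U$, and let the cops announce $U'$. Let $R$ be the set of vertices of $G-U'$ from which no heavy subset of $V\setminus U'$ is reachable in $G-U'$. Then $\partial R\subseteq U'$ and $R$ has no heavy subset, so $|M\cap R|\le\alpha k$. There are more than $(\alpha+1)k$ disjoint paths from $F$ to $M$, so one of them avoids $U'$ and ends outside $R$. The robber runs through $F$, then along this path, and then on to a heavy set in $G-U'$. This route avoids $U\cap U'$. □

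To find such a set approximately, we use vertex lengths $x\ge0$. Let $d_x(u,v)$ be the least length of a path from $u$ to $v$, both ends included, and put $\hat d_x(u,v)=d_x(u,v)+d_x(v,u)$. Note that $d_x(u,v)$ is the supremum of $\delta_{uv}$ subject to $\delta_{uu}\le x_u$ and $\delta_{ub}\le\delta_{ua}+x_b$ for all edges $(a,b)$. Hence lower bounds on sums of minima of distances can be expressed in a linear program.

A set $Z$ *shatters* a graph $H$ with lengths $x$ if $d_x(u,v)\le1$ whenever $u,v$ lie in the same SCC of $H-Z$, including the case $u=v$. The next lemma is the usual region growing argument [12,15].

**Lemma 2.** *Given a graph with rational lengths of total $\tau$, a shattering set of size $O(\tau\log^2(\tau+2))$ can be found in polynomial time.*

*Proof.* Start with $Z=\emptyset$. Suppose that some SCC $F$ of the remaining graph contains $u,v$ with $d(u,v)>1$, where distances are taken inside $F$. Then $\tau\ge x(F)>1$. The sets $\{a\mid d(u,a)\le\frac12\}$ and $\{a\mid d(a,v)\le\frac12\}$ are disjoint. By symmetry, assume that the first has length at most $x(F)/2$. For $0\le r\le\frac12$ put
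$$B_r=\{a\in F\mid d(u,a)\le r\},\qquad S_r=\{a\in F\mid d(u,a)-x_a\le r<d(u,a)\}.$$
Then $S_r\ne\emptyset$ and $\partial B_r\cap F\subseteq S_r$. The function $f(r)=\int_0^r|S_t|\,dt$ satisfies $r\le f(r)\le x(B_r\cup S_r)\le\tau$. So $\ln f$ grows by at most $\ln(4\tau)$ on $[\frac14,\frac12]$, and some $r$ in this interval satisfies
$$|S_r|\le4\ln(4\tau)\cdot x(B_r\cup S_r).$$
There are $O(n)$ different pairs $(B_r,S_r)$ to try. Add $S_r$ to $Z$, charge $4\ln(4\tau)x_a$ to each $a\in B_r\cup S_r$, and repeat.

When a vertex is charged, it is deleted or the length of its SCC is at least halved. Only SCCs of length greater than $1$ are split. So each vertex is charged at most $1+\log_2\tau$ times. □

On graphs of small DAG-width the loss does not depend on $\tau$.

**Lemma 3.** *There is $\beta=O(\log^2k)$ with the following property. If $\mathrm{dw}(G)\le k$, then for every induced subgraph of $G$ with rational lengths $x$ of total $\tau$, a shattering set of size at most $\beta\tau$ can be found in polynomial time.*

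*Proof.* We first compute balanced separators. Let $F$ be strongly connected with $x(F)>0$. There is a set $Z_0$ of at most $k$ vertices such that each SCC $C$ of $G-Z_0$ has $x(C\cap F)\le x(F)/2$. Otherwise the robber could always stay in the SCC violating this bound, since any two such SCCs meet.

Consider the linear program that minimizes $z(F)$ over lengths $z\ge0$ on $G[F]$ subject to
$$\sum_{v\in F}x_v\min\{1,\hat d_z(u,v)\}\ge x(F)/2\qquad\text{for all }u\in F.$$
The indicator of $Z_0\cap F$ is feasible, so an optimal $z$ has $z(F)\le k$. Lemma 2, applied to $8z$, yields a set $Z$ of size at most some $w=O(k\log^2k)$. Within an SCC $F'$ of $F\setminus Z$ we have $\hat d_z\le\frac14$. The constraint for $u\in F'$ gives $x(F')/4+x(F)-x(F')\ge x(F)/2$, that is, $x(F')\le\frac23x(F)$.

Now split the SCCs of the given subgraph in this way until all have length at most $w$. By induction, an SCC of length $\sigma>w$ causes at most $3\sigma/w-1$ splits. Indeed, if none, one, or at least two of its parts have length greater than $w$, then the number of splits is at most $1$, $2\sigma/w$, or $1+3\sigma/w-2$, respectively. So at most $3\tau$ vertices are deleted. Finally, apply Lemma 2 to each remaining SCC. This deletes $O(\tau\log^2(w+2))$ further vertices. □

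Fix $\alpha=\lceil8\beta+4\rceil$ and $\kappa=(\alpha+1)k$.

**Lemma 4.** *Let $\mathrm{dw}(G)\le k$ and $\emptyset\ne M\subseteq V$. In polynomial time one can find a set $M'$ with $|M'|<|M|$ such that $\lambda(F,M)<2\kappa$ for every strongly connected $F$ that meets $M$ and avoids $M'$.*

*Proof.* Minimize $x(V)$ over $x,y\in\mathbb R_{\ge0}^V$ subject to $y(M)=1$ and

1. $y_u\le y_v+x_v$ for all $(u,v)\in E$;
2. $\sum_{v\in I}\min\{y_u,\hat d_x(u,v)\}\ge\kappa y_u$ for all $u\in V$ and all $I\subseteq V$ with $|I|=\lambda(I,M)=2\kappa$.

For fixed $u$, the set $I$ minimizing the sum in (2) is found by the greedy algorithm in the gammoid. So the program can be solved in polynomial time by the ellipsoid method.

Take $R$ from Lemma 1, and let $y$ and $x$ be the indicators of $R$ and $\partial R$. Then (1) holds. For $u\in R$, the vertices $v$ with $\hat d_x(u,v)<1$ form a strongly connected subset of $R$. This set contains at most $\kappa$ elements of $I$, so (2) holds. Dividing by $|M\cap R|$ shows that an optimal solution $(x,y)$ has $x(V)<1/\alpha$.

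For this solution and $\theta>0$, let $L_\theta=\{v\mid y_v\ge\theta\}$ and $H_\theta=L_\theta\setminus L_{2\theta}$. By (1), $v\in\partial L_\theta$ implies $y_v<\theta\le y_v+x_v$. Moreover, $v\in H_\theta$ if and only if $y_v/2<\theta\le y_v$. Hence
$$\int_0^\infty\Big(|\partial L_\theta|+|\partial L_{2\theta}|+\frac{5\beta\,x(H_\theta)}{\theta}\Big)d\theta\le\Big(\frac32+5\beta\ln2\Big)x(V)<\frac12=\int_0^\infty|M\cap H_\theta|\,d\theta .$$
So for some $\theta$ the left integrand is smaller than $|M\cap H_\theta|$. It suffices to try the positive values among the $y_v$ and $y_v/2$. Use Lemma 3 to find a set $Z$ shattering $G[H_\theta]$ with lengths $5x/\theta$, and put
$$M'=(M\setminus H_\theta)\cup\partial L_\theta\cup\partial L_{2\theta}\cup Z .$$
Then $|M'|<|M|$.

Let $F$ be strongly connected, meet $M$ and avoid $M'$. Then $F$ contains some $u\in H_\theta$. Since $F$ avoids $\partial L_\theta$ and $\partial L_{2\theta}$, it lies inside $L_\theta$ and outside $L_{2\theta}$. So $F\subseteq H_\theta\setminus Z$, and $\hat d_x(u,v)\le2\theta/5<y_u/2$ for all $v\in F$. If $\lambda(F,M)\ge2\kappa$, then some $I\subseteq F$ violates (2). □

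**Theorem 5.** *There is a deterministic polynomial-time algorithm which, given a graph $G$ of DAG-width $d$, computes a number $w$ with*
$$d\le w=O\big(d^2\log^4(d+1)\big)$$
*and a monotone winning strategy for $w$ cops. Every move and memory update of the strategy is computable in polynomial time. The polynomials do not depend on $d$.*

*Proof.* For $k=2,3,\dots$, start with $M_0=V$ and apply the algorithm of Lemma 4 until the empty set is reached. Abandon the current $k$ if one of the linear programs violates the bound proved for it, or if an output fails the conclusion of Lemma 4. Both events are detected in polynomial time. Some $k\le\max\{2,d\}$ succeeds and yields a reduction sequence of width $K=2\kappa=O(k\log^2k)$. By Theorem 11, we can take $w=48K^2$. □

## 4 From reduction sequences to monotone strategies

Fix a reduction sequence of width $K$. The *rank* $\rho(F)$ of a strongly connected set $F$ is the least $t$ with $F\cap M_{t+1}=\emptyset$. Thus $F$ meets each of $M_0,\dots,M_{\rho(F)}$, and $F\subseteq F'$ implies $\rho(F)\le\rho(F')$.

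By Menger's theorem, we can compute a set $S(F)$ of at most $K$ vertices that meets all paths from $F$ to $M_{\rho(F)}$. Put $R(F)=\mathrm{Reach}_{V\setminus S(F)}(F)$. Then $F\subseteq R(F)\cup S(F)$ and $\partial R(F)\subseteq S(F)$.

**Lemma 6.** *Let $F,H$ be strongly connected with $\rho(H)\ge\rho(F)$. If $H$ meets $R(F)$, then $H$ meets $S(F)$.*

*Proof.* Otherwise $H\subseteq R(F)$. But $H$ meets $M_{\rho(F)}$ and $R(F)$ does not. □

If the robber is in $F$, the cops would like to occupy $S(F)$ and lift all cops outside $R(F)\cup S(F)$. There are two obstacles. Many of the earlier cops may stand inside $R(F)$, and the robber may leave $R(F)$ while the new cops are landing. We treat these in turn.

### 4.1 Chains and sweeps

Put $q=4K+1$. A *chain* consists of strongly connected sets $C_0\supsetneq\dots\supsetneq C_h$ and sets $T_i\subseteq C_i\setminus C_{i+1}$ with $|T_i|\le q$, for $i<h$. The elements of the sets $T_i$ are its *tokens*. They record where cops may have been left behind.

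A strongly connected set $D\subseteq C_{i+1}$ *blocks* the token $a\in T_i$ if $\mathrm{Reach}_{C_i\setminus D}(\{a\})$ has no strongly connected subset of rank at least $\rho(D)$. The sets of *pending* tokens are
$$P_0=\emptyset,\qquad P_{i+1}=T_i\cup\{a\in P_i\mid C_{i+1}\text{ blocks }a\}.$$
A strongly connected set $D\subseteq C_h$ is *critical* for the chain if it blocks more than half of the tokens in $P_h$. This can be tested in polynomial time by inspecting SCCs. Every strongly connected subset of $C_h$ containing a critical set is critical.

The chain is *good* if no $C_{i+1}$ is critical for the initial part ending in $C_i$. In a good chain $|P_{i+1}|\le q+|P_i|/2$, and hence $|P_i|\le2q$ for all $i$.

**Lemma 7.** *At most $2q+3qK$ tokens of a good chain lie in $R(C_h)$.*

*Proof.* At most $2q$ tokens belong to $P_h$. Let $a\in T_i\cap R(C_h)$ be another token, and let $j$ be the last index with $a\in P_j$, so $i<j<h$. As $C_{j+1}$ does not block $a$, there is a path from $a$ to a strongly connected set $H$ with $\rho(H)\ge\rho(C_{j+1})\ge\rho(C_h)$, and both the path and $H$ lie in $C_i\setminus C_{j+1}$.

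By Lemma 6, some $u\in S(C_h)$ lies on the path or in $H$. So $u\in C_l\setminus C_{l+1}$ for some $l$ with $i\le l\le j$, and $a\in T_l\cup P_l$. Each of the at most $K$ vertices $u$ determines $l$, and $|T_l\cup P_l|\le3q$. □

So the cops should extend chains only by sets that are not critical. This is possible because disjoint critical sets are ordered by their ranks. For the next two lemmas, fix a chain and write $C=C_h$.

**Lemma 8.** *Let $D,D'$ be disjoint critical sets with $\rho(D)\le\rho(D')$. Then every strongly connected subset of $\mathrm{Reach}_{C\setminus D'}(D)$ has rank less than $\rho(D')$.*

*Proof.* Some token $a$, say $a\in T_i$, is blocked by both sets. As $C_i$ is strongly connected, it contains a path from $a$ to $D\cup D'$ which meets this set only in its last vertex. Since $D$ blocks $a$ and $\rho(D')\ge\rho(D)$, this vertex is in $D$. Hence $\mathrm{Reach}_{C\setminus D'}(D)\subseteq\mathrm{Reach}_{C_i\setminus D'}(\{a\})$. The claim follows because $D'$ blocks $a$. □

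**Lemma 9.** *In polynomial time one can compute sets $\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_{m+1}=C$ and sets $X_1,\dots,X_{m+1}\subseteq C$ of size at most $2K$ such that for all $i$,*

1. $(\partial W_{i-1}\cup\partial W_i)\cap C\subseteq X_i$, *and*
2. $W_i\setminus(W_{i-1}\cup X_i)$ *has no critical subset.*

*Proof.* If no set is critical, take $m=0$ and $X_1=\emptyset$. Otherwise let $D_1$ be a critical set of least rank. Given $D_i$, put $Z_i=S(D_i)\cap C$. Among the critical subsets of $C\setminus Z_i$ of rank at least $\rho(D_i)$, let $D_{i+1}$ be one of least rank. If there is none, put $m=i$.

These choices take polynomial time. Indeed, a critical subset of a set $Y\subseteq C$ that has rank $t$ lies in an SCC of $Y\setminus M_{t+1}$, which is again critical and of rank $t$.

Define
$$U_i=\mathrm{Reach}_{C\setminus D_i}(D_1),\qquad W_i=\mathrm{Reach}_{C\setminus(Z_i\setminus U_i)}(U_i\cup D_i).$$
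Then $U_1=\emptyset$, $U_i\subseteq W_i$, $D_i\subseteq W_i\cup Z_i$ and $\partial W_i\cap C\subseteq Z_i$. Moreover,
$$W_i\subseteq U_i\cup R(D_i).$$
To see this, consider a path witnessing that a vertex outside $U_i$ belongs to $W_i$. As $\partial U_i\cap C\subseteq D_i$, its last vertex in $U_i\cup D_i$ lies in $D_i$. From there on it avoids $U_i$, and hence all of $Z_i$.

We show by induction on $i$ that $D_1\subseteq U_i$ if $i\ge2$, and that

$(*)$ every strongly connected $F\subseteq C\setminus Z_i$ with $\rho(F)\ge\rho(D_i)$ is disjoint from $D_i\cup W_i$.

By Lemma 6, such a set $F$ avoids $R(D_i)$, and hence $D_i$. If $i\ge2$, then $D_1$ and $D_i$ are disjoint, and Lemma 8 shows that $F$ avoids $U_i$. This proves $(*)$. If $D_{i+1}$ exists, then by $(*)$ it avoids $D_i\cup W_i$. Every vertex of $D_i\cup W_i$ is reachable from $D_1$ inside this set. Therefore
$$D_1\subseteq D_i\cup W_i\subseteq U_{i+1}\subseteq W_{i+1},$$
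which completes the induction. In particular, the sets $W_i$ are nested. The sets $D_i$ are pairwise disjoint, so $m\le n$.

Put $W_{m+1}=C$, $Z_0=Z_{m+1}=\emptyset$ and $X_i=Z_{i-1}\cup Z_i$. Then (1) holds. Suppose that $F\subseteq W_i\setminus(W_{i-1}\cup X_i)$ is critical. If $i\ge2$, then $F$ avoids $U_{i-1}\cup D_{i-1}$. This set contains $D_1$ and a path from $D_1$ to $D_{i-1}$. Lemma 8, applied to $D_1$ and $F$, gives $\rho(D_{i-1})<\rho(F)$. So $F$ was a candidate for $D_i$, and this is also true if $i=1$. It follows that $i\le m$ and $\rho(F)\ge\rho(D_i)$. Now $F\subseteq W_i\setminus Z_i$ contradicts $(*)$. □

The *sweep* of the chain is the list of the nonempty sets $W_i\setminus W_{i-1}$, in order of increasing $i$, each together with its set $X_i$.

### 4.2 The monotone strategy

When the cops cut the robber off, they occupy vertices that are not tokens. To count these as well, we keep them linked to tokens. A set $\Omega$ is *tight in* $Q$ if $\Omega\subseteq Q$ and there are $|\partial\Omega|$ disjoint paths in $G-\Omega$ from $\partial\Omega$ to $V\setminus Q$. We stop each path at its first vertex outside $Q$, which lies in $\partial Q$.

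**Lemma 10.**

1. *If $\Omega$ is tight in $Q$, then $\Omega\cap Y$ is tight in $Q\cap Y$ for every $Y\subseteq V$.*
2. *If $R$ is tight in $\Omega$ and $\Omega$ is tight in $Q$, then $R$ is tight in $Q$.*
3. *If $R$ minimizes $|\partial R|$ subject to $R_0\subseteq R\subseteq\Omega$, then $R$ is tight in $\Omega$.*

*Proof.* (1) A vertex of $\partial(\Omega\cap Y)$ lies in $\partial\Omega$ and keeps its path, or it lies in $\Omega\setminus Y$ and is a path by itself.

(2) Concatenate the paths. Those of the first family lie in $\Omega$ except for their last vertices, and those of the second family avoid $\Omega$.

(3) Otherwise, by Menger's theorem, a set $Y$ with $|Y|<|\partial R|$ meets all paths from $\partial R$ to $V\setminus\Omega$ in $G-R$. Then $R\cup\mathrm{Reach}_{V\setminus(R\cup Y)}(\partial R)$ is a subset of $\Omega$ whose boundary lies in $Y$, a contradiction. □

**Theorem 11.** *If $G$ has a reduction sequence of width $K$, then $\mathrm{dw}(G)\le48K^2$. Given the sequence, the moves and memory updates of a monotone winning strategy for $48K^2$ cops can be computed in polynomial time.*

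The strategy proceeds in rounds. At the start of a round, its memory holds the territory $\Omega$ and a list of disjoint nonempty *blocks* $V_1,\dots,V_N$. With each block $V_j$ it stores a set $X_j$ and a good chain, whose last set we call $C(j)$ and whose set of tokens we call $A(j)$. We write
$$Q_j=V_1\cup\dots\cup V_j,\qquad Q=Q_N,\qquad\Omega_j=\Omega\cap Q_j,\qquad b=4K+2q+3qK,$$
and $Q_0=X_0=\emptyset$.

**Invariants.** At the start of each round, the following hold for $j=1,\dots,N$.

**(Size)** $V_j\cup X_j\subseteq C(j)$ and $|X_j|\le2K$.

**(Sep)** $\partial Q_j\cap Q\subseteq X_j$ and $\partial Q_{j-1}\cap V_j\subseteq X_j$.

**(Tok)** $\partial Q_j\subseteq A(j)\cup X_j$.

**(Free)** No subset of $V_j\setminus X_j$ is critical for the chain of $V_j$.

**(Tight)** $\Omega$ is tight in $Q$, and $|\partial\Omega|\le b+q$.

**Initial state.** We have $\Omega=V$. The blocks are the SCCs of $G$, ordered so that edges between them lead to smaller indices. The chain of $V_j$ consists of $V_j$ alone, and $X_j=\emptyset$. No token is pending, so no set is critical, and all invariants hold.

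**Cutting.** In the first part of a round, the cops look for a territory with a small boundary. Every block provides a candidate.

**Lemma 12.** *For each $p\in\{1,\dots,N\}$ one can compute disjoint sets $R_p,Z_p\subseteq\Omega_p$ such that $R_p$ is tight in $Q_p$ and*
$$|\partial R_p|\le b,\qquad|Z_p|\le2K,\qquad\partial R_p\cap\Omega_p\subseteq Z_p,\qquad V_p\cap\Omega\subseteq R_p\cup Z_p .$$

*Proof.* Let $C=C(p)$. By Lemma 10 (1), $\Omega_p$ is tight in $Q_p$. Each of the corresponding paths that starts in $R(C)$ meets $S(C)$ or ends in $\partial Q_p\cap R(C)$. By (Tok) and Lemma 7,
$$|\partial\Omega_p\cap R(C)|\le K+(2q+3qK)+2K.$$
The boundary of $R_0=\Omega_p\cap R(C)$ lies in $S(C)\cup(\partial\Omega_p\cap R(C))$, so $|\partial R_0|\le b$.

By a minimum cut computation, find a set $R_p$ minimizing $|\partial R_p|$ subject to $R_0\subseteq R_p\subseteq\Omega_p$. Then $|\partial R_p|\le|\partial R_0|\le b$, and $R_p$ is tight in $Q_p$ by Lemma 10 (2) and (3). Since $\partial R_0\setminus\Omega_p\subseteq\partial R_p$, we have
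$$|\partial R_p\cap\Omega_p|\le|\partial R_0\cap\Omega_p|\le|S(C)|\le K .$$
Put $Z_p=(\partial R_p\cup S(C))\cap(\Omega_p\setminus R_p)$. The last claim follows from $V_p\subseteq C\subseteq R(C)\cup S(C)$. □

If the cops occupied all of $Z_p$ at once, the robber could escape and leave them stranded in many blocks. Instead, they sweep the blocks outside $R_p$ and omit the placements inside $R_p$. If the robber escapes from this sweep, they make up for the omitted placements by a second sweep inside $R_p$. In this way, stranded cops remain in only one block. Call a set $L$ *small for $j$* if $L\subseteq V_j$ and $|L\setminus X_j|\le2K$.

**Lemma 13.** *Let the territory be $\Omega_p\setminus L$, where $L$ is small for $p$. With $O(N)$ operations, $|\partial\Omega|+14K$ cops can catch the robber or reach a territory of one of the forms*

*(a) $(R_p\cap Q_i)\setminus L'$, where $1\le i\le p$ and $L'$ is small for $i$;*

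*(b) $\Omega_l\setminus L'$, where $1\le l<p$ and $L'$ is small for $l$.*

*Proof.* Write $R=R_p$ and $Z=Z_p$. For $1\le i\le p$ and $1\le l<p$ put
$$\Gamma_i=(R\cap Q_i)\setminus\big(V_i\cap(X_i\cup L)\big),\qquad\Delta_l=\Omega_l\setminus\big(V_l\cap(X_l\cup Z)\big).$$
These sets have the forms (a) and (b), respectively.

First delete $V_p\cap(X_p\cup Z)$. As $V_p\cap\Omega\subseteq R\cup Z$, the territory becomes $\Gamma_p\cup\Omega_{p-1}$. From now on there are two cases, always with $l<i$.

*Case 1: The territory is $\Gamma_i\cup\Omega_l$.* If $l=0$, we have reached (a). Otherwise delete $(V_l\cap(X_l\cup Z))\setminus R$. This leaves $\Gamma_i\cup\Delta_l$, and we go to Case 2.

*Case 2: The territory is $\Gamma_i\cup\Delta_l$.* It is the union of
$$\Gamma_i\cup\Omega_{l-1}\qquad\text{and}\qquad(R\cap Q_{i-1})\cup\Delta_l,$$
and both sets are closed in it. For the first set, the complement lies in $(\Omega\cap V_l)\setminus(R\cup X_l\cup Z)$. It receives no edge from $R$ by Lemma 12, and none from $Q_{l-1}$ by (Sep). For the second set, the complement lies in $V_i\setminus X_i$, which receives no edge from $Q_{i-1}$ by (Sep).

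Restrict to one of the two sets containing the robber.

- If it is the first set, go to Case 1 with $l-1$ in place of $l$.
- If it is the second set and $i-1>l$, delete $V_{i-1}\cap X_{i-1}$. This leaves $\Gamma_{i-1}\cup\Delta_l$, and we repeat Case 2.
- If it is the second set and $i-1=l$, delete $V_l\cap X_l$. Since $R\cap Z=\emptyset$, this leaves $\Delta_l$, and we have reached (b).

Each pass through Case 2 ends the procedure or decreases $i+l$. For every territory that occurs, the boundary lies in $\partial\Omega\cup X_j\cup X_{j'}\cup Z\cup L$ for some $j,j'$, by (Sep) and Lemma 12. So it has at most $|\partial\Omega|+10K$ vertices. Each deleted set has at most $4K$ vertices. □

The cops apply Lemma 13 with $p=N$ and $L=\emptyset$, and apply it again whenever the outcome is (b). The sets $\Omega$ and $\Omega_j$ always refer to the start of the round. As $p$ decreases, after at most $N$ applications the robber is caught or the territory is $(R_p\cap Q_i)\setminus L'$ as in (a).

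**Refining.** Choose any $v\in V_i$ and put
$$T=X_i\cup L'\cup\{v\},\qquad Q'=Q_{i-1}\cup(V_i\setminus T).$$
Then $T\subseteq C(i)$ and $|T|\le q$. The cops delete $T\cap V_i$, so the new territory is $\Omega'=R_p\cap Q'$. By (Sep), during this step all cops stand in $\partial R_p\cup T$, which has at most $b+q$ vertices.

Let $E_1,\dots,E_t$ be the SCCs of $V_i\setminus T$, ordered so that edges between them lead to smaller indices. For each $r$, extend the chain of $V_i$ by the token set $T$ and the new last set $E_r$. By (Free), this chain is good. The new list consists of $V_1,\dots,V_{i-1}$ with their old data, followed by the sweeps of the chains of $E_1,\dots,E_t$. Each new block stores the chain from whose sweep it comes. This ends the round.

**Lemma 14.** *All invariants hold at the start of the next round.*

*Proof.* By Lemma 12 and Lemma 10 (1), $\Omega'$ is tight in $Q'$. We have seen that $|\partial\Omega'|\le b+q$, so (Tight) holds. For the old blocks, the other invariants persist because $Q'\subseteq Q$.

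Consider a new block $W\setminus W^-$ from the sweep of $E_r$, where $W^-\subseteq W$ are consecutive sets from Lemma 9, and let $X$ be the set belonging to it. That lemma gives (Size) and (Free). Put $B=Q_{i-1}\cup E_1\cup\dots\cup E_{r-1}$. The union of the blocks before the new one is $B\cup W^-$, and including it the union is $B\cup W$.

By (Sep), edges from $Q_{i-1}$ to $V_i$ end in $X_i\subseteq T$. Hence $B$ and $B\cup E_r$ are closed in $Q'$, and
$$\big(\partial(B\cup W^-)\cup\partial(B\cup W)\big)\cap Q'\subseteq(\partial W^-\cup\partial W)\cap E_r\subseteq X .$$
This proves (Sep). Finally, $\partial(B\cup W)\subseteq X\cup\partial Q'$ and $\partial Q'\subseteq\partial Q_i\cup T\subseteq A(i)\cup T$. The last set is the token set of the new chain, so (Tok) holds. □

Since $v\in Q\setminus Q'$ and the robber stays in $\Omega\subseteq Q$, he is caught within $n$ rounds. All moves are monotone, and the number of cops is at most
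$$b+q+14K=12K^2+33K+3\le48K^2 .$$
The memory holds at most $n$ blocks, each with a chain of at most $n$ sets. All sets used are obtained by polynomially many computations of SCCs and minimum cuts. This concludes the proof of Theorem 11.

## 5 Exact DAG-width and cliques

In this section we show that the exact value is hard to compute even when it is small. In MULTICOLORED CLIQUE we are given an undirected graph on $\{1,\dots,k\}\times\{1,\dots,m\}$, where $k\ge2$, and ask for pairwise adjacent vertices $(1,x_1),\dots,(k,x_k)$. This problem is W[1]-hard for the parameter $k$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)\cdot m^{o(k)}$ for any computable $f$, see [7].

**Theorem 15.** *Deciding whether $\mathrm{dw}(G)\le w$ is W[1]-hard for the parameter $w$. Under ETH, it cannot be done in time $f(w)\cdot n^{o(w)}$ for any computable $f$.*

*Proof.* Given an instance of MULTICOLORED CLIQUE, put $w=2k+5$. The graph $G$ consists of the following disjoint parts, where cliques have edges in both directions.

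- A set $A=B\cup B'$ with $|B|=k+1$ and $|B'|=4$. Each vertex of $A$ has edges to all other vertices of $G$.
- For each $i\le k$, a directed path $a_{i,1}\to\dots\to a_{i,m+1}$, called a *track*.
- A clique $J$ of size $k+1$. Each of its vertices has edges to all of $B'$ and to all $a_{i,1}$.
- A vertex $h$. Each $a_{i,m+1}$ has edges to $h$ and to all of $B$.
- For each non-adjacent pair $(i,x),(j,y)$ with $i\ne j$, a clique of size $w-3$, called a *pair test*. Each of its vertices has edges to $a_{i,x},a_{i,x+1},a_{j,y},a_{j,y+1}$.
- For each $i\le k$, a clique of size $w-k-2$, called an *end test*. Each of its vertices has edges to $a_{i,m+1}$, to $h$ and to all of $B$.

Finally, $h$ has edges to all $a_{i,1}$ and to all vertices of all tests. The construction takes polynomial time. We show that $\mathrm{dw}(G)\le w$ if and only if the instance has a solution.

Let $x_1,\dots,x_k$ be a solution and $P=\{a_{i,x_i}\mid i\le k\}$. Note that an acyclic territory $\Omega$ is cleared by $|\partial\Omega|+1$ cops, who repeatedly delete a source.

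The cops first delete $A\cup P$, which has $w$ vertices. The remainder is the union of the closed sets $J\cup\{a_{i,x}\mid x<x_i\}$ and $V\setminus(A\cup P\cup J)$. The first has boundary $B'\cup P$, so $w$ cops can delete $J$ and then clear the acyclic rest. The second has its boundary in $B\cup P$. There the cops delete $h$ and restrict to the remaining track vertices together with a single test $N$.

- If $N$ is the pair test for $(i,x),(j,y)$, they delete $a_{i,x+1}$ and $a_{j,y+1}$. The set $N\cup(\{a_{i,x},a_{j,y}\}\setminus P)$ is now closed. Its boundary has at most $3$ vertices, because $a_{i,x}$ and $a_{j,y}$ are not both in $P$.
- If $N$ is the end test for $i$, then $N\cup\{a_{i,m+1}\}$ is closed and has boundary $B\cup\{h\}$, of size $k+2$.

If the robber is in this closed set, $w$ cops delete $N$ and clear the acyclic rest. Otherwise they restrict to the remaining track vertices. These form an acyclic closed set with at most $2k+4=w-1$ boundary vertices. So $w$ cops win.

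Now assume that there is no solution. In a position $(U,v)$, let $\Omega$ be the set reachable from $v$ in $G-U$. A monotone move $U'$ must contain $\partial\Omega$. So $\Omega$ never grows, and the robber can move to any vertex of $\Omega\setminus U'$. In particular, he can follow every path from $v$ whose vertices after $v$ avoid $U'$.

The robber stays on $A$ until the cops announce a set $U'\supseteq A$. Such a set has at most $k$ further vertices. If it misses some track, he moves to a vertex of $J\setminus U'$. Then $A\subseteq\partial\Omega$, so the next set again contains $A$, and he continues in this way. To make progress, the cops must announce a set $U'\supseteq A$ meeting all tracks, and then
$$U'=A\cup\{a_{1,x_1},\dots,a_{k,x_k}\}\qquad\text{with all }x_i\le m+1 .$$
Before this move, $h$ has an in-neighbor in $\Omega$, namely the robber's vertex in $A$ or the end of a cop-free track. As $\partial\Omega\subseteq U'$, it follows that $h$ and all tests lie in $\Omega$. The robber moves to a test $N$, chosen as follows.

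- If $x_i=m+1$ for some $i$, he takes the end test for $i$. Consider the $k+2$ one-vertex paths given by $B\cup\{a_{i,m+1}\}$ and the path $h,a_{j,1},\dots,a_{j,x_j}$ for some $j\ne i$.
- Otherwise some $(i,x_i),(j,x_j)$ with $i\ne j$ are non-adjacent, and he takes their pair test. Consider the one-vertex paths $a_{i,x_i}$ and $a_{j,x_j}$, and the paths from $a_{i,x_i+1}$ and $a_{j,x_j+1}$ along their tracks to two distinct vertices of $B$.

In both cases we have $w-|N|+1$ disjoint paths outside $N$. They start at common out-neighbors of all vertices of $N$ and end in $U'$. Their ends never return to $\Omega$, so as long as the robber stays in $N$, each of them meets $\partial\Omega$ and must keep a cop. The cops can therefore never occupy all of $N$, and the robber stays there forever. □

## References

1. S. Akhoondian Amiri, Ł. Kaiser, S. Kreutzer, R. Rabinovich, S. Siebertz. Graph searching games and width measures for directed graphs. *STACS*, 34–47, 2015. See also arXiv:1408.4745.
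2. S. Akhoondian Amiri, S. Kreutzer, R. Rabinovich. DAG-width is PSPACE-complete. *Theor. Comput. Sci.* 655, 2016. arXiv:1411.2438.
3. N. Bansal, U. Feige, R. Krauthgamer, K. Makarychev, V. Nagarajan, J. Naor, R. Schwartz. Min-max graph partitioning and small set expansion. *SIAM J. Comput.* 43, 2014.
4. D. Berwanger, A. Dawar, P. Hunter, S. Kreutzer, J. Obdržálek. The DAG-width of directed graphs. *J. Combin. Theory Ser. B* 102, 2012.
5. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
6. V. Campos, R. Lopes, A. K. Maia, I. Sau. Adapting the directed grid theorem into an FPT algorithm. *SIAM J. Discrete Math.* 36, 2022.
7. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*, Chapters 13 and 14. Springer, 2015.
8. G. Even, J. Naor, S. Rao, B. Schieber. Divide-and-conquer approximation algorithms via spreading metrics. *J. ACM* 47, 2000.
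9. U. Feige, M. Hajiaghayi, J. R. Lee. Improved approximation algorithms for minimum weight vertex separators. *SIAM J. Comput.* 38, 2008.
10. C. Groenland, G. Joret, W. Nadara, B. Walczak. Approximating pathwidth for graphs of small treewidth. *ACM Trans. Algorithms* 19, 2023.
11. S. Kintali, N. Kothari, A. Kumar. Approximation algorithms for digraph width parameters. *Theor. Comput. Sci.* 562, 2015. arXiv:1107.4824.
12. P. N. Klein, S. A. Plotkin, S. Rao, É. Tardos. Approximation algorithms for Steiner and directed multicuts. *J. Algorithms* 22, 1997.
13. B. Puchala, R. Rabinovich. Graph searching, parity games and imperfect information. arXiv preprint, October 2011.
14. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
15. P. D. Seymour. Packing directed circuits fractionally. *Combinatorica* 15, 1995.
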